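\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{Q^\ast}
\newcommand{\QB}{\overline{Q^\ast(A)}}
\newcommand{\cov}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
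\newenvironment{enuma}{\begin{enumerate}[\quad(a)]}{\end{enumerate}}

\title{Vertex adjacencies in the set covering polyhedron of $2$-exact matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilera, Katz and Tolomei characterized the adjacent vertices of the set covering polyhedron of a row circular matrix. We characterize them for every matrix in which no row meets a minimal transversal in more than two elements. This covers row circular matrices, column circular matrices, incidence matrices of graphs, and the blockers of all of these. The criterion can be checked in linear time, whereas with three in place of two the non-adjacency problem is NP-complete. We also widen their sufficient condition for arbitrary matrices and, for row circular systems with arbitrary integer right-hand sides, find the dimension of the smallest face containing two given vertices.
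\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A classical theorem of Chv\'atal~\cite{Ch} says that two stable sets of a graph span an edge of the stable set polytope exactly when their symmetric difference induces a connected subgraph. After passing to complements, this describes the edges of the set covering polytope of any matrix with two ones per row. With three ones per row, non-adjacency is already NP-complete, as shown by Matsui~\cite{Mat}; see Maksimenko~\cite{Mak} for later developments. One would therefore like to know how far a description of Chv\'atal's type can be carried.

Aguilera, Katz and Tolomei~\cite{AKT} associated a bipartite graph, the joint saturation graph, with each pair of vertices of the set covering polyhedron. They proved that the vertices are adjacent if one partite set lies within a component of this graph. Their main theorem concerns row circular matrices: there, two vertices are adjacent if and only if the graph is connected, or the vertices have disjoint supports and the graph has two components, one of them a single node. Afterwards, they compared the bounded and unbounded versions of the polyhedron~\cite{AKT2}, and Bianchi, Nasini, Tolomei and Torres~\cite{BNTT} obtained a complete linear description in the row circular case. We know of no extension of the adjacency theorem itself.

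The proof in~\cite{AKT} uses the cyclic order of the columns throughout. Here we show that a characterization of adjacency follows from just one of its lemmas: every row meets every minimal transversal in at most two elements. Matrices with this property are called $2$-exact, following Elbassioni and Rauf~\cite{ER}, who studied them in connection with hypergraph dualization, extending work of Eiter~\cite{Ei}. We prove that for a $2$-exact matrix two vertices are adjacent if and only if their joint saturation graph consists of one component together with isolated nodes, each attached to that component by a row. The theorem applies to all the vertices of the set covering polytope, whether or not they are minimal. It yields both Chv\'atal's theorem and that of~\cite{AKT}, and by Matsui's result the bound two cannot be raised unless $\mathrm P=\mathrm{NP}$.

Some of our tools have precedents. Certifying adjacency by merging classes of the symmetric difference is in the spirit of the colouring criteria of Hausmann and Korte~\cite{HK}. Choosing one side in each component of a graph of two-element sets is a method used for clean tangled clutters by Abdi, Cornu\'ejols and Superdock~\cite{ACS}. Translated to our setting, their hypothesis forbids odd cycles as minors, so it does not hold for all graphs or all row circular matrices. The last section rests on the integral slices of Bartholdi, Orlin and Ratliff~\cite{BOR} and Eisenbrand, Oriolo, Stauffer and Ventura~\cite{EOSV}.

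Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:graph} recalls the joint saturation graph and introduces the two conditions we work with. In Section~\ref{sec:suf} we show that they imply adjacency for every matrix (Theorem~\ref{thm:suf}). Our main result, that they are also necessary for $2$-exact matrices, is Theorem~\ref{thm:main} in Section~\ref{sec:nec}. In Section~\ref{sec:col} we apply it to column circular matrices and to domination in circular-arc graphs, and recover the theorem of~\cite{AKT}. Section~\ref{sec:rhs} extends the row circular case in a second direction, to arbitrary right-hand sides and faces of any dimension (Theorem~\ref{thm:rhs}).

\section{Notation and preliminary results}\label{sec:background}

We write $\BB=\{0,1\}$ and $[n]=\{1,\dots,n\}$. The support of a vector $x$ is $\supp x$, the characteristic vector of a set $X$ is $\chi(X)$, and $\zero$ and $\one$ are the vectors of zeros and of ones.

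Throughout, $A\in\BB^{m\times n}$ has no zero row, $C_t$ is the support of its $t$-th row, and $\cov=\{C_1,\dots,C_m\}$. A row is \emph{dominating} if its support contains that of another row. A \emph{transversal} of a family of sets is a set meeting all its members. If $T$ is a minimal transversal of $\cov$ and $p\in T$, then $C\cap T=\{p\}$ for some $C\in\cov$. The \emph{blocker} of $A$ is the matrix whose rows are the characteristic vectors of the minimal transversals. When $A$ has no dominating rows, it is the blocker of its blocker.

The \emph{set covering polyhedron} and the \emph{set covering polytope} of $A$ are
\[
\Q(A)=\conv\{x\in\ZZ^n\mid Ax\ge\one,\ x\ge\zero\},
\qquad
\QB=\conv\{x\in\BB^n\mid Ax\ge\one\}.
\]
The vertices of $\QB$ correspond to the transversals of $\cov$, and those of $\Q(A)$ to the minimal transversals. By the following result, it is enough to study the polytope.

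\begin{propo}[{\cite[Claim~1.1 and Theorem~3.7]{AKT2}}]\label{propo:bounded}
Two vertices of $\Q(A)$ are adjacent in $\Q(A)$ if and only if they are adjacent in $\QB$.
\end{propo}

Recall that the smallest face of a polyhedron containing two distinct points has the open segment between them in its relative interior. Two vertices are adjacent when this face has dimension one.

\begin{notat}
In Sections~\ref{sec:graph}--\ref{sec:col}, $v$ and $v'$ are distinct vertices of $\QB$, and
\[
V=\supp v,\quad V'=\supp v',\quad R=V\cap V',\quad
U=V\setminus V',\quad U'=V'\setminus V,\quad \Delta=U\cup U'.
\]
\end{notat}

Finally, $A$ is \emph{row circular} if the ones of each row are cyclically consecutive. It is \emph{column circular} if the same holds for each column, after a suitable ordering of the rows.

\section{The joint saturation graph and the saturation partition}\label{sec:graph}

The first definition is that of~\cite{AKT}, except that we do not require $V$ and $V'$ to be minimal.

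\begin{defn}
The \emph{joint saturation graph} $\G(v,v')$ is the bipartite graph with partite sets $U$ and $U'$ in which $p\in U$ and $p'\in U'$ are neighbors when some $C\in\cov$ satisfies
\begin{equation}\label{equ:edge}
C\cap V=\{p\}\quad\text{and}\quad C\cap V'=\{p'\}.
\end{equation}
It is \emph{partite-connected} if $U$ or $U'$ lies within one component.
\end{defn}

We identify components with their node sets, and edges with two-element sets. The graph records only rows that are tight at both vertices. The next two notions take other rows into account.

\begin{defn}\label{defn:anchored}
Let $K$ be a component of $\G(v,v')$. A node $e\in U'$ is \emph{attached} to $K$ if some $C\in\cov$ satisfies
\[
C\cap V'=\{e\}\quad\text{and}\quad C\cap V\subseteq K.
\]
For $e\in U$, the roles of $V$ and $V'$ are exchanged. The pair $(v,v')$ is \emph{anchored} if there is a component $K$ such that every node outside $K$ is isolated and attached to $K$.
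\end{defn}

In particular, the pair is anchored when $\G(v,v')$ is connected.

\begin{defn}
A partition of $\Delta$ is \emph{saturated} if there are no distinct classes $K$, $L$ and set $C\in\cov$ such that
\begin{equation}\label{equ:merge}
C\cap V\subseteq K\quad\text{and}\quad C\cap V'\subseteq L.
\end{equation}
The \emph{saturation partition} $\Pi(v,v')$ is the finest saturated partition.
\end{defn}

To obtain $\Pi(v,v')$, start with singletons and keep merging pairs of classes that satisfy~\eqref{equ:merge}. By induction, the current partition always refines every saturated partition, and the last one is saturated.

\begin{lem}\label{lem:implications}
The following statements hold:
\begin{enuma}
\item If $V$ and $V'$ are minimal transversals and $\G(v,v')$ is partite-connected, then $(v,v')$ is anchored.
\item If $(v,v')$ is anchored, then $\Pi(v,v')$ has only one class.
\end{enuma}
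\end{lem}

\begin{proof}
Suppose that $U$ is contained in a component $K$. A node $e\notin K$ belongs to $U'$ and has no neighbors. By minimality, some $C\in\cov$ satisfies $C\cap V'=\{e\}$. This set avoids $R$, so $C\cap V\subseteq U\subseteq K$. This proves (a).

By~\eqref{equ:edge}, the ends of an edge lie in the same class of any saturated partition. Thus the component $K$ of Definition~\ref{defn:anchored} lies within one class, and by~\eqref{equ:merge} this class contains every node attached to $K$. This proves (b).
\end{proof}

\begin{rem}\label{rem:dominating}
Deleting a dominating row does not change the transversals. Nor does it change the notions above, because the dominated row also meets $V$ and $V'$. Hence the hypotheses on $A$ in Sections~\ref{sec:nec} and~\ref{sec:col} need only hold after such deletions.
\end{rem}

\section{A sufficient condition for adjacency}\label{sec:suf}

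In this section the matrix $A$ is arbitrary.

\begin{thm}\label{thm:suf}
The dimension of the smallest face of $\QB$ containing $v$ and $v'$ is at most the number of classes of $\Pi(v,v')$. In particular, if there is only one class, then $v$ and $v'$ are adjacent.
\end{thm}

\begin{proof}
Let $u^1,\dots,u^\ell$ be all the vertices of this face. Since $\frac12(v+v')$ is in its relative interior, we can write
\[
\tfrac12(v+v')=\sum_{k\in[\ell]}\lambda_ku^k,
\qquad \sum_{k\in[\ell]}\lambda_k=1,\qquad \lambda_k>0\text{ for all }k.
\]
Each $u^k$ is binary, so it agrees with $v$ and $v'$ outside $\Delta$. For $p\in\Delta$, let $S_p=\{k\mid u^k_p=v'_p\}$. The $p$-th coordinate of the equation above gives
\begin{equation}\label{equ:half}
\sum_{k\in S_p}\lambda_k=\tfrac12.
\end{equation}

Partition $\Delta$ by putting $p$ and $q$ in the same class when $S_p=S_q$, and write $S_K$ for the set common to the elements of a class $K$. We claim that this partition is saturated. Let $K$, $L$ and $C$ satisfy~\eqref{equ:merge}, so that $C\cap R=\emptyset$. If $k\in S_K\setminus S_L$, then $u^k$ agrees with $v'$ on $C\cap U$ and with $v$ on $C\cap U'$. It then vanishes on all of $C$, which is impossible. Hence $S_K\subseteq S_L$. By~\eqref{equ:half} and the positivity of the coefficients, $S_K=S_L$, that is, $K=L$.

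It follows that $S_p$ is constant on each class of $\Pi(v,v')$. Therefore every $u^k-v$ is a sum of restrictions of $v'-v$ to classes of $\Pi(v,v')$, and the bound follows.
\end{proof}

By Lemma~\ref{lem:implications} and Proposition~\ref{propo:bounded}, this theorem contains the sufficient condition of~\cite[Theorem~4.3]{AKT}. It also accounts for the pair used there to show that partite-connectedness is not necessary.

\begin{exam}
Let $\cov$ consist of the translates of $\{1,2,4,10\}$ modulo $13$, which are the lines of the projective plane of order three. As in~\cite[Example~5.17]{AKT}, take $V=\{6,10,11,13\}$ and $V'=\{5,7,8,10,12,13\}$. The components of $\G(v,v')$ are $\{6,7,12\}$ and $\{5,8,11\}$. The line $\{1,5,6,8\}$ meets $V$ in $\{6\}$ and $V'$ in $\{5,8\}$, so it merges them. Thus $v$ and $v'$ are adjacent by Theorem~\ref{thm:suf}.
\end{exam}

\section{Characterization of vertex adjacency for $2$-exact matrices}\label{sec:nec}

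\begin{defn}[\cite{ER}]
The matrix $A$ is \emph{$r$-exact} if $\card{C\cap T}\le r$ for every $C\in\cov$ and every minimal transversal $T$ of $\cov$.
\end{defn}

Edge-node incidence matrices of graphs are clearly $2$-exact. So are row circular matrices without dominating rows~\cite[Lemma~5.5]{AKT} and column circular matrices (Lemma~\ref{lem:col} below). The definition is symmetric in rows and minimal transversals, so the blocker of a $2$-exact matrix is $2$-exact.

In the four lemmas that follow, $A$ is assumed to be $2$-exact. Let $\D$ be the family of inclusionwise minimal sets in
\[
\{C\cap\Delta\mid C\in\cov,\ C\cap R=\emptyset\}.
\]
We will use the following immediate properties:
\begin{itemize}
\item A set $W\subseteq\Delta$ is a transversal of $\D$ if and only if $R\cup W$ is a transversal of $\cov$.
\item Every member of $\D$ meets both $U$ and $U'$. The members with two elements are the edges of $\G(v,v')$, and all the others have at least three elements.
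\end{itemize}

Call $X\subseteq\Delta$ \emph{free} if it contains no member of $\D$. The maximal free sets are the complements in $\Delta$ of the minimal transversals of $\D$. A free set $X$ \emph{excludes} $p\in\Delta$ if $X\cup\{p\}$ is not free. For instance, $X$ excludes every neighbor of each of its nodes.

\begin{lem}\label{lem:exclude}
Let $D\in\D$. Then:
\begin{enuma}
\item A minimal transversal of $\D$ contains at most two elements of $D$.
\item A free set excludes at most two elements of $D$.
\end{enuma}
\end{lem}

\begin{proof}
Let $W$ be a minimal transversal of $\D$, and choose a minimal transversal $T\subseteq R\cup W$ of $\cov$. Then $T\cap\Delta$ is a transversal of $\D$ contained in $W$, so it equals $W$. Writing $D=C\cap\Delta$ with $C\in\cov$, we obtain $\card{D\cap W}\le\card{C\cap T}\le2$.

For (b), extend the given free set $X$ to a maximal free set $Y$. Every element excluded by $X$ belongs to the minimal transversal $\Delta\setminus Y$, and (a) applies.
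\end{proof}

The next lemma is our tool for proving non-adjacency.

\begin{lem}\label{lem:split}
Suppose that some free set $X$ meets $U$, $U'$ and every edge of $\G(v,v')$. Then $v+v'=w+w'$ for two vertices $w,w'$ of $\QB$ outside $\{v,v'\}$.
\end{lem}

\begin{proof}
Let $Y\supseteq X$ be a maximal free set, so that $W=\Delta\setminus Y$ is a minimal transversal of $\D$. By Lemma~\ref{lem:exclude}(a), a member of $\D$ contained in $W$ would be an edge, and this edge would be disjoint from $X$. Hence there is no such member, and $Y$ is also a transversal of $\D$.

Take $w=\chi(R\cup Y)$ and $w'=\chi(R\cup W)$. Since $Y$ meets both $U$ and $U'$, neither $Y$ nor $W$ is one of these two sets.
\end{proof}

If a component $K$ of $\G(v,v')$ has an edge, we call $K\cap U$ and $K\cap U'$ its \emph{sides}, and say that they are \emph{opposite}. A set is \emph{one-sided} if it consists of non-isolated nodes and does not meet two opposite sides. A one-sided set contains no edge, so a one-sided member of $\D$ has at least three elements. We now show that such members can be moved along the edges of the graph.

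\begin{lem}\label{lem:move}
Every one-sided member $D$ of $\D$ has exactly three elements. Moreover, if $D=\{a,b,c\}$, then:
\begin{enuma}
\item Any neighbors $\bar a,\bar b,\bar c$ of $a,b,c$, respectively, are distinct and form a one-sided member of $\D$.
\item If $a^\ast$ is in the same side as $a$, then $a^\ast,b,c$ are distinct and form a one-sided member of $\D$.
\item The nodes $a,b,c$ lie in three different components.
\end{enuma}
\end{lem}

\begin{proof}
Take any three distinct elements $a,b,c$ of $D$, with respective neighbors $\bar a,\bar b,\bar c$. Passing to a neighbor replaces a side by the opposite one, so $X=\{\bar a,\bar b,\bar c\}$ is one-sided. If $X$ were free, it would exclude $a$, $b$ and $c$, contrary to Lemma~\ref{lem:exclude}(b). Thus $X$ contains a member of $\D$. This member is one-sided, so it has at least three elements. Consequently $\bar a,\bar b,\bar c$ are distinct and $X\in\D$.

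The same argument, applied to the member $X$ and the neighbors $a,b,c$ of its elements, gives $\{a,b,c\}\in\D$. No member of $\D$ contains another, so $D=\{a,b,c\}$. This proves the first assertion and (a).

For (b), take a path from $a$ to $a^\ast$, which has even length. Apply (a) once for each of its edges, letting the first node advance along the path while the second alternates between $b$ and $\bar b$, and the third between $c$ and $\bar c$. We end with the triple $a^\ast,b,c$.

Finally, if two elements of $D$, say $a$ and $b$, were in the same component, they would be in the same side. Taking $a^\ast=b$ would then contradict (b).
\end{proof}

\begin{lem}\label{lem:two}
If at least two components of $\G(v,v')$ have edges, then some free set meets $U$, $U'$ and every edge of $\G(v,v')$.
\end{lem}

\begin{proof}
Let $K_1$ and $K_2$ be two such components. The set $X_0=(K_1\cap U)\cup(K_2\cap U')$ is one-sided and meets only two components, so it is free by Lemma~\ref{lem:move}(c). Among the free sets that contain $X_0$ and are unions of sides, choose a maximal one, $X$. The union of two opposite sides contains an edge, so $X$ is one-sided. It suffices to show that $X$ meets every edge.

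Suppose that the edge $\{p,p'\}$ is disjoint from $X$. Then so are the sides $S\ni p$ and $S'\ni p'$. By maximality, the one-sided set $X\cup S$ contains a member of $\D$. This member meets $S$, because $X$ is free. By Lemma~\ref{lem:move}(c) it has exactly one element in $S$, and by Lemma~\ref{lem:move}(b) we may replace that element by $p$. Thus
\[
\{p,a,b\}\in\D\quad\text{for some distinct }a,b\in X.
\]
The same reasoning with $S'$ shows that $X$ excludes $p'$.

Let $\bar a$ and $\bar b$ be neighbors of $a$ and $b$. By Lemma~\ref{lem:move}(a), $\{p',\bar a,\bar b\}$ is a member of $\D$ with three elements. But $X$ excludes all three, which contradicts Lemma~\ref{lem:exclude}(b).
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $A$ be $2$-exact, and let $v$ and $v'$ be distinct vertices of $\QB$. The following are equivalent:
\begin{enuma}
\item $v$ and $v'$ are adjacent in $\QB$.
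\item There are no vertices $w,w'$ of $\QB$ outside $\{v,v'\}$ with $w+w'=v+v'$.
\item The pair $(v,v')$ is anchored.
\item The partition $\Pi(v,v')$ has only one class.
\end{enuma}
If $v$ and $v'$ are vertices of $\Q(A)$, these conditions are also equivalent to their adjacency in $\Q(A)$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:implications} shows that (c) implies (d), and Theorem~\ref{thm:suf} that (d) implies (a). A face containing $\frac12(w+w')$ contains $w$ and $w'$, so (a) implies (b). The last assertion is Proposition~\ref{propo:bounded}.

It remains to assume that $(v,v')$ is not anchored and show that (b) fails. If at least two components of $\G(v,v')$ have edges, this follows from Lemmas~\ref{lem:two} and~\ref{lem:split}.

Suppose that exactly one component $K$ has edges. Then some isolated node $e$ is not attached to $K$, and by symmetry we may assume $e\in U'$. Put $X=(K\cap U)\cup\{e\}$. If $X$ contained a member $C\cap\Delta$ of $\D$, with $C\in\cov$ and $C\cap R=\emptyset$, we would have $C\cap V'=\{e\}$ and $C\cap V\subseteq K$. As $e$ is not attached, $X$ is free. It meets $U$, $U'$ and every edge, so Lemma~\ref{lem:split} applies.

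Suppose finally that there are no edges. Since the graph is not connected, $\card{\Delta}\ge2$. If $U$ and $U'$ are both nonempty, a set formed by one element of each is free, and Lemma~\ref{lem:split} applies again. If one of them is empty, then $\D$ is empty and $R$ is a transversal of $\cov$. In that case, for any $p\in\Delta$, the vertices $\chi(R\cup\{p\})$ and $\chi(R\cup(\Delta\setminus\{p\}))$ violate (b).
\end{proof}

The equivalence of (a) and (b) says that $\QB$ is a combinatorial polytope in the sense of Naddef and Pulleyblank~\cite{NP}. When $A$ has two ones per row, an isolated node cannot be attached to anything. Condition (c) then says that $\G(v,v')$ is connected, and we recover Chv\'atal's theorem.

\begin{coro}\label{coro:complexity}
For $2$-exact matrices, given by the supports of their rows, adjacency in $\QB$ and in $\Q(A)$ can be decided in time $O(n+\sum_t\card{C_t})$. For $3$-exact matrices, non-adjacency in $\QB$ is NP-complete.
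\end{coro}

\begin{proof}
One pass through the rows builds $\G(v,v')$, which has at most $m$ edges, and a graph search finds its components. If the graph is connected, the pair is anchored. If not, the pair can be anchored only when exactly one component has edges, and a second pass finds the nodes attached to it.

The second statement follows from the theorem of Matsui~\cite{Mat} that non-adjacency in $\QB$ is NP-complete for matrices with three ones per row, since these are $3$-exact.
\end{proof}

We close this section with two examples. The first shows that partite-connectedness does not characterize adjacency for $2$-exact matrices. The second shows, without complexity assumptions, that Theorem~\ref{thm:main} fails for $3$-exact matrices.

\begin{exam}
Let $\cov=\{\{1,2\},\{2,3\},\{3,4\},\{1,3,5\},\{2,4,6\}\}$. A minimal transversal containing $5$ avoids $1$ and $3$, and one containing $6$ avoids $2$ and $4$. So the matrix is $2$-exact. For the minimal transversals $V=\{1,3,6\}$ and $V'=\{2,4,5\}$, the graph consists of the path $1,2,3,4$ and the isolated nodes $5$ and $6$, both attached to the path. Hence $v$ and $v'$ are adjacent, although neither partite set lies within a component.
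\end{exam}

\begin{exam}
Let $\cov=\{\{1,4\},\{2,5\},\{1,3,5\},\{2,3,4\},\{3,4,5\}\}$, $V=\{4,5\}$ and $V'=\{1,2,3\}$. The classes of $\Pi(v,v')$ are $\{1,4\}$, $\{2,5\}$ and $\{3\}$. The vertices of the face $x_1+x_4=x_2+x_5=1$ of $\QB$ have supports
\[
V,\quad V',\quad\{1,3,5\},\quad\{2,3,4\},\quad\{3,4,5\}.
\]
On them, $2x_3+x_4+x_5$ takes the values $2,2,3,3,4$. Thus $v$ and $v'$ are adjacent.
\end{exam}

\section{Column circular matrices}\label{sec:col}

When $A$ is column circular, we order its rows so that each set $I_j=\{t\in[m]\mid j\in C_t\}$ is a circular arc of $[m]$. A transversal is then a choice of arcs covering $[m]$. The following observation is standard.

\begin{lem}\label{lem:col}
Column circular matrices are $2$-exact.
\end{lem}

\begin{proof}
Write three arcs containing $t$ in the form $\{t-\alpha,\dots,t+\beta\}$ modulo $m$, with $\alpha,\beta\ge0$. One with the largest $\alpha$ and one with the largest $\beta$ together cover all three. So the three columns cannot belong to the same minimal transversal.
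\end{proof}

For these matrices the criterion can be read from the joint saturation graph and the two supports.

\begin{thm}\label{thm:col}
Let $A$ be column circular, and let $v$ and $v'$ be distinct vertices of $\Q(A)$. The following are equivalent:
\begin{enuma}
\item $v$ and $v'$ are adjacent in $\Q(A)$.
\item $\G(v,v')$ is connected, or $V\cap V'=\emptyset$ and one of $V$, $V'$ lies within a component.
\item $\G(v,v')$ is partite-connected.
\end{enuma}
\end{thm}

\begin{proof}
Clearly (b) implies (c), and we saw in Section~\ref{sec:suf} that (c) implies (a).

Assume (a), and suppose that $\G(v,v')$ is not connected. By Lemma~\ref{lem:col} and Theorem~\ref{thm:main}, there are a component $K$ and an isolated node $e\notin K$ attached to it. Exchanging $v$ and $v'$ and rotating the rows if necessary, we may assume that $e\in U'$, $C_m\cap V'=\{e\}$ and $C_m\cap V\subseteq K$. As $e$ is isolated and $A$ is $2$-exact, $C_m\cap V$ consists of exactly two nodes $a$ and $b$. We will show that $V\subseteq K$, which also gives $V\cap V'=\emptyset$.

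Take a path $a=j_0,j_1,\dots,j_h=b$ in $K$. For $i\in[h]$, let $s_i$ be the index of a row satisfying~\eqref{equ:edge} for the edge $\{j_{i-1},j_i\}$. Then $s_i\ne m$, and
\[
s_1\in I_a\setminus I_b,\qquad s_h\in I_b\setminus I_a,\qquad m\in I_a\cap I_b.
\]
Reversing the path if necessary, assume $s_1<s_h$. Since $I_a$ and $I_b$ are circular arcs, $I_a\supseteq\{1,\dots,s_1\}$ and $I_b\supseteq\{s_h,\dots,m\}$.

Let $p\in V\setminus\{a,b\}$, and choose $s$ with $C_s\cap V=\{p\}$. As $s\notin I_a\cup I_b$, we have $s_1<s<s_h$. Hence $s_i\le s\le s_{i+1}$ for some $i\in[h-1]$. The node $j=j_i$ is none of $a$, $b$, $e$, so $m\notin I_j$. Thus $I_j$ is an ordinary interval containing $s_i$ and $s_{i+1}$, and therefore $j\in C_s$.

If $j\in U$, then $p=j\in K$. Suppose that $j\in U'$. For any other $q\in V'$, the arc $I_q$ avoids $s_i$ and $s_{i+1}$. If it contained $s$, it would lie between them, and so inside $I_j$, contradicting the minimality of $V'$. Therefore $C_s\cap V'=\{j\}$. It follows that $p\in U$ and that $p$ is a neighbor of $j$, so again $p\in K$.
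\end{proof}

The next lemma, also an elementary fact about arcs, shows the scope of this theorem. Arcs of a circle are taken to be closed and different from the whole circle, and may be single points.

\begin{lem}\label{lem:arcs}
Suppose that the rows and the columns of $A$ are indexed by arcs of a circle, and that an entry is one exactly when the two arcs intersect. Then $A$ becomes column circular after deleting some dominating rows.
\end{lem}

\begin{proof}
If one row arc contains another, its row is dominating. Delete such rows one at a time, and order the remaining row arcs cyclically by their initial points, which are distinct.

Let $J$ be a column arc with initial point $\alpha$. Every row arc starting in $J$ meets $J$. If a row arc $B$ starts outside $J$ and meets it, then $\alpha\in B$. Any row arc starting between the initial point of $B$ and $\alpha$ must also reach $\alpha$, as it is not contained in $B$. So the row arcs meeting $J$ are cyclically consecutive.
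\end{proof}

Taking points as column arcs, and using Remark~\ref{rem:dominating}, we see that Theorem~\ref{thm:col} holds for row circular matrices. For those, \cite[Lemma~5.11]{AKT} states that if $V$ lies within a component, then the rest of the graph is at most one isolated node. Condition (b) thus becomes the characterization in~\cite[Theorem~5.14]{AKT}.

Taking the same arcs for rows and columns gives the closed neighborhood matrix of an arbitrary circular-arc graph, whose transversals are the dominating sets.

\begin{coro}
Two distinct minimal dominating sets of a circular-arc graph are adjacent in its dominating set polytope if and only if their joint saturation graph, with respect to the closed neighborhood matrix, is partite-connected.
\end{coro}

\begin{exam}
In contrast with the row circular case, there may be any number of isolated nodes. The rows
\[
\{a,c\},\ \{b,c\},\ \{a,b,e_1\},\ \dots,\ \{a,b,e_k\},
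\]
in this order, form a column circular matrix. For $V=\{a,b\}$ and $V'=\{c,e_1,\dots,e_k\}$, the graph consists of the path $a,c,b$ and $k$ isolated nodes. By Theorem~\ref{thm:col}, $v$ and $v'$ are adjacent.
\end{exam}

\section{Row circular systems with arbitrary right-hand sides}\label{sec:rhs}

We now consider
\[
P=\{x\in\RR^n\mid Ax\ge b,\ A'x\le b'\},\qquad P^\ast=\conv(P\cap\ZZ^n),
\]
where $A$ and $A'$ are row circular, without zero rows, and $b$ and $b'$ are integer vectors. Integer bounds on the variables are inequalities of this form. So $P^\ast$ may be $\Q(A)$ or $\QB$, and also any multiple covering or packing polyhedron of a row circular matrix.

For $\beta\in\ZZ$, let $P_\beta=\{x\in P\mid\one\cdot x=\beta\}$. We recall the argument of~\cite{BOR,EOSV} for the following fact.

\begin{lem}\label{lem:slices}
For every $\beta\in\ZZ$ we have $P_\beta\subseteq P^\ast$.
\end{lem}

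\begin{proof}
Make the unimodular change of variables $s_k=x_1+\dots+x_k$, and substitute $s_n=\beta$. Every inequality then has an integer right-hand side, and its nonzero coefficients are at most one $1$ and at most one $-1$. The system is totally unimodular, so $P_\beta$ is the convex hull of its integer points.
\end{proof}

As in~\cite{BNTT,EOSV}, we represent inequalities by directed edges on $[n]$, with indices modulo $n$. A row with support $\{i+1,\dots,j\}$ gives the edge $(i,j)$ if it belongs to $A$, and $(j,i)$ if it belongs to $A'$. A row of ones gives a loop. For $x\in P$, let $\Gamma(x)$ be the digraph on $[n]$ formed by the inequalities that are tight at $x$. We write $c(\Gamma)$ for the number of components of a digraph $\Gamma$ when directions are ignored.

\begin{thm}\label{thm:rhs}
Let $v$ and $v'$ be distinct integer points of $P$, with $\one\cdot v=\beta$ and $\one\cdot v'=\beta+h$, where $h\ge0$. Let $z=\frac12(v+v')$, and let $F$ be the smallest face of $P^\ast$ containing $v$ and $v'$.
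\begin{enuma}
\item If $h\ge2$, then $\dim F=c(\Gamma(z))$.
\item If $h=0$, let $\Phi$ be the face of $P$ defined by the inequalities tight at $z$. Then $\dim F=c(\Gamma(z))$ if $\Phi$ meets both $P_{\beta-1}$ and $P_{\beta+1}$, and $\dim F=c(\Gamma(z))-1$ otherwise.
\item If $h=1$, let $H$ consist of the edges of $\Gamma(v)$ and the reversed edges of $\Gamma(v')$, and let $\sigma$ be its number of strong components. Obtain $\Gamma_0$ and $\Gamma_0'$ from $\Gamma(v)$ and $\Gamma(v')$ by deleting the edges between different strong components of $H$. Then
\[
\dim F=c(\Gamma_0)+c(\Gamma_0')-\sigma.
\]
\end{enuma}
\end{thm}

\begin{proof}
Let $L$ be the linear space parallel to $F$, and let $L_0=\{d\in L\mid\one\cdot d=0\}$. Then $\dim F=\dim L_0$ if $\one\cdot x$ is constant on $F$, and $\dim F=\dim L_0+1$ otherwise. For any $x$ in the open segment between $v$ and $v'$, the space $L$ consists of the vectors $d$ such that $x\pm\varepsilon d\in P^\ast$ for small $\varepsilon>0$.

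For $y\in\RR^n$, define $\partial y$ by $(\partial y)_k=y_k-y_{k-1}$. The map $\partial$ has image $\{d\mid\one\cdot d=0\}$, and its kernel consists of the constant vectors. Adding $\partial y$ to a point changes the slack of an inequality with edge $(i,j)$ by $y_j-y_i$.

Suppose first that $h\ne1$. The open segment then contains a point $x$ with $\one\cdot x\in\ZZ$, and $\Gamma(x)=\Gamma(z)$. By Lemma~\ref{lem:slices}, $\partial y\in L_0$ if and only if $x\pm\varepsilon\,\partial y\in P$ for small $\varepsilon$. This holds exactly when $y$ is constant on each component of $\Gamma(z)$. Hence $\dim L_0=c(\Gamma(z))-1$, which proves (a).

For (b), we must show that $\one\cdot x$ is nonconstant on $F$ if and only if $\Phi$ meets both $P_{\beta-1}$ and $P_{\beta+1}$. If it is nonconstant, it takes values on both sides of $\beta$, since $z$ is in the relative interior of $F$. As $F$ is the convex hull of its integer points, it takes the values $\beta-1$ and $\beta+1$. Moreover $F\subseteq\Phi$, because $\Phi\cap P^\ast$ is a face of $P^\ast$ containing $z$.

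Conversely, let $x^\pm\in\Phi\cap P_{\beta\pm1}$, and put $x=\frac12(x^++x^-)$. Every inequality tight at $z$ is tight at $x$, so $z+\varepsilon(z-x)\in P_\beta$ for small $\varepsilon>0$. This point and the points $x^\pm$ belong to $P^\ast$ by Lemma~\ref{lem:slices}, and $z$ is a convex combination of the three with positive coefficients. Thus $x^\pm\in F$, and (b) follows.

Now let $h=1$. We first observe that
\begin{equation}\label{equ:sum}
\{x\in P^\ast\mid\one\cdot x=\beta+\tfrac12\}=\tfrac12(P_\beta+P_{\beta+1}).
\end{equation}
The right side is contained in the left by Lemma~\ref{lem:slices}. Given $x$ in the left side, write it as a convex combination of integer points of $P$, and group separately those with sum at most $\beta$ and those with sum at least $\beta+1$. This places $x$ on a segment in $P$ that meets $P_\beta$ and $P_{\beta+1}$, and $x$ is the midpoint of the two intersections.

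Let $T$ and $T'$ be the cones of vectors $y$ that are nondecreasing along the edges of $\Gamma(v)$ and of $\Gamma(v')$, respectively. The cones of feasible directions of $P_\beta$ at $v$ and of $P_{\beta+1}$ at $v'$ are $\partial T$ and $\partial T'$. So the cone of feasible directions of the set~\eqref{equ:sum} at $z$ is $\partial(T+T')$. Since $T+T'$ contains the constant vectors,
\[
L_0=\partial M,\quad\text{where}\quad M=(T+T')\cap\bigl(-(T+T')\bigr),
\]
and $\dim F=\dim L_0+1=\dim M$.

Let $S$ and $S'$ be the spaces of vectors that are constant on each component of $\Gamma_0$ and of $\Gamma_0'$, respectively. We claim that $M=S+S'$. An element of $M$ can be written as $y+y'=-(w+w')$, with $y,w\in T$ and $y',w'\in T'$. Then $y+w=-(y'+w')$ is nondecreasing along every edge of $H$, so it is constant on each strong component. Along an edge of $\Gamma_0$, the nonnegative increments of $y$ and $w$ therefore add up to zero. Hence $y\in S$, and likewise $y'\in S'$.

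For the other inclusion, use a topological order of the strong components to choose a vector $g$ that is constant on each of them and strictly increasing along the edges of $H$ between them. If $y\in S$ and $y'\in S'$, then $y+\mu g\in T$ and $y'-\mu g\in T'$ for large $\mu$. So the linear space $S+S'$ is contained in $T+T'$, and hence in $M$.

Finally, $S\cap S'$ consists of the vectors constant on each strong component of $H$. Therefore $\dim M=c(\Gamma_0)+c(\Gamma_0')-\sigma$.
\end{proof}

\begin{coro}
With the notation of Theorem~\ref{thm:rhs}, suppose that $v$ and $v'$ are vertices of $P^\ast$. They are adjacent if and only if one of the following holds:
\begin{itemize}
\item $h=0$, the digraph $\Gamma(z)$ has two components, and $\Phi$ misses $P_{\beta-1}$ or $P_{\beta+1}$.
\item $h=1$ and $H$ is strongly connected.
\item $h\ge2$ and $\Gamma(z)$ has one component.
\end{itemize}
\end{coro}

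\begin{proof}
The case $h\ge2$ is immediate. If $h=0$, then $v'-v$ is a nonzero element of $L_0$, so $c(\Gamma(z))\ge2$, and we apply part (b) of the theorem.

If $h=1$, both $c(\Gamma_0)$ and $c(\Gamma_0')$ are at least $\sigma$, so $\dim F\ge\sigma$. When $\sigma=1$, we have $\Gamma_0=\Gamma(v)$ and $\Gamma_0'=\Gamma(v')$. If $\Gamma(v)$ had more than one component, the characteristic vector $y$ of one of them would give distinct points $v\pm\varepsilon\,\partial y\in P_\beta\subseteq P^\ast$, and $v$ would not be a vertex. Thus $c(\Gamma_0)=1$, and similarly $c(\Gamma_0')=1$, so $\dim F=1$.
\end{proof}

In the variables of Lemma~\ref{lem:slices}, each of the sets $\Phi\cap P_{\beta\pm1}$ is defined by difference constraints. The condition for $h=0$ can therefore be checked with two searches for a negative cycle.

\begin{thebibliography}{99}

\bibitem{ACS}
A.~Abdi, G.~Cornu\'ejols and M.~Superdock,
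\emph{Clean tangled clutters, simplices, and projective geometries},
arXiv:1908.10629.

\bibitem{AKT}
N.~E. Aguilera, R.~D. Katz and P.~B. Tolomei,
\emph{Vertex adjacencies in the set covering polyhedron},
Discrete Appl. Math. \textbf{218} (2017), 40--56. Statements are numbered as in arXiv:1406.6015.

\bibitem{AKT2}
N.~E. Aguilera, R.~D. Katz and P.~B. Tolomei,
\emph{Addendum to ``Vertex adjacencies in the set covering polyhedron''},
arXiv:1710.02491.

\bibitem{BOR}
J.~J. Bartholdi, J.~B. Orlin and H.~D. Ratliff,
\emph{Cyclic scheduling via integer programs with circular ones},
Oper. Res. \textbf{28} (1980), 1074--1085.

\bibitem{BNTT}
S.~Bianchi, G.~Nasini, P.~Tolomei and L.~M. Torres,
\emph{On dominating set polyhedra of circular interval graphs},
arXiv:1712.07057.

\bibitem{Ch}
V.~Chv\'atal,
\emph{On certain polytopes associated with graphs},
J. Combin. Theory Ser. B \textbf{18} (1975), 138--154.

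\bibitem{EOSV}
F.~Eisenbrand, G.~Oriolo, G.~Stauffer and P.~Ventura,
\emph{The stable set polytope of quasi-line graphs},
Combinatorica \textbf{28} (2008), 45--67.

\bibitem{Ei}
T.~Eiter,
\emph{Exact transversal hypergraphs and application to Boolean $\mu$-functions},
J. Symbolic Comput. \textbf{17} (1994), 215--225.

\bibitem{ER}
K.~Elbassioni and I.~Rauf,
\emph{Polynomial-time dualization of $r$-exact hypergraphs with applications in geometry},
Discrete Math. \textbf{310} (2010), 2356--2363.

\bibitem{HK}
D.~Hausmann and B.~Korte,
\emph{Colouring criteria for adjacency on $0$-$1$-polyhedra},
Math. Programming Stud. \textbf{8} (1978), 106--127.

\bibitem{Mak}
A.~N. Maksimenko,
\emph{On the family of $0/1$-polytopes with NP-complete non-adjacency relation},
arXiv:1703.02361.

\bibitem{Mat}
T.~Matsui,
\emph{NP-completeness of non-adjacency relations on some $0$-$1$ polytopes},
Technical Report METR 94-12, University of Tokyo, 1994.

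\bibitem{NP}
D.~Naddef and W.~R. Pulleyblank,
\emph{Hamiltonicity and combinatorial polyhedra},
J. Combin. Theory Ser. B \textbf{31} (1981), 297--312.

\end{thebibliography}

\end{document}
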